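\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem*{cornn}{Corollary}
\theoremstyle{definition}
\newtheorem{rems}{Remarks}[section]

\newcommand{\mb}{\mathbb}
\newcommand{\ot}{\otimes}
\newcommand{\sm}{\setminus}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\End}{{\rm End}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\ch}{{\rm ch}\,}
\newcommand{\im}{{\rm im}\,}
\newcommand{\id}{{\rm id}}

\begin{document}

\title[Normal monoids and Schur--Weyl duality]{Normal monoids and Schur--Weyl duality for arbitrary reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer Faltings' question on the multiplication of sections on the wonderful compactification of a simple group in positive characteristic $p$, except for six pairs of an exceptional group and a prime. The multiplication is surjective when $p$ does not divide the order of the Weyl group $W$, and for a classical group and odd $p$ it is always surjective if and only if the rank is at most $2p-2$. We deduce a normality criterion for reductive monoids and a double centraliser theorem which covers tensor products of minuscule modules for every reductive group and the tensor powers of the smallest modules of all five exceptional groups. For $p\nmid|W|$ we also show that the centraliser algebra of a tensor product of minuscule modules is generated by operators on a bounded number of factors.
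\end{abstract}

\maketitle

\section*{Introduction}
Let $k$ be an algebraically closed field of characteristic $p>0$. The best known instances of Schur--Weyl duality over $k$ are the following, where $V$ is the natural module.
\begin{enumerate}[$\bullet$]
\item The general linear group and the symmetric group on $V^{\ot r}$, see \cite{DeCP}.
\item The symplectic group, or the orthogonal group if $p\ne2$, and the Brauer algebra on $V^{\ot r}$, see \cite{Oe}, \cite{DiDoHu} and \cite{DoHu}.
\item The general linear group and the walled Brauer algebra on $V^{\ot r}\ot(V^*)^{\ot s}$, see \cite{DiDoSt} and \cite{T}.
\end{enumerate}
The delicate half is that an operator which commutes with the diagram algebra is a linear combination of group elements. In the third case Tange \cite{T} derives this from a bideterminant basis for a reductive monoid, which he also shows to be normal. Such arguments, like those for the Howe dualities of \cite{Don2} and \cite{AR}, depend on the combinatorics of one classical group. Our aim is to prove normality and the double centraliser theorem for an arbitrary connected reductive group $G$.

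Both follow from one identity in the coordinate ring. For a dominant weight $\lambda$ let $A_{\le\lambda}$ be the largest submodule of $k[G]$ whose weights are $\le\lambda$. For $\GL_n$ this is the span of the bideterminants of shape $\le\lambda$. The identity is
\begin{equation}\label{eq.mult}
A_{\le\lambda}\,A_{\le\mu}=A_{\le\lambda+\mu}\qquad\text{for all dominant $\lambda$ and $\mu$.}
\end{equation}
For simply connected $G$ the $A_{\le\lambda}$ are the spaces of sections of the globally generated line bundles on the wonderful compactification of the adjoint group, and in that form \eqref{eq.mult} is a question of Faltings \cite{Fal}. In characteristic $0$ it was proved by Kannan \cite{Kan} and extended to symmetric varieties by Chiriv\`i and Maffei \cite{ChMa}, and De Concini \cite{DeC} showed that the monoid of an irreducible module is normal precisely when the module is minuscule. In characteristic $p$ the identity can fail. To my knowledge it has so far been understood only in type $A$, where it is in essence the work of Bruns and Vetter on products of minors, see \cite[Sect.~10]{BruVe} and \cite{Bru}.

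Our main result, Theorem~\ref{thm.main}, decides \eqref{eq.mult} for every simple simply connected group and every prime, apart from six cases.
\begin{enumerate}[$\bullet$]
\item It holds whenever $p$ does not divide the order of the Weyl group $W$.
\item For odd $p$ and a classical group it holds if and only if the rank is at most $2p-2$.
\item For $p=2$ it holds only in types $A_1$ and $A_2$. For $p=3$ it holds in type $G_2$ and fails in type $E$.
\end{enumerate}
The cases which we leave undecided are $F_4$ with $p=3$, $E_6$ with $p=5$, and $E_7$ and $E_8$ with $p=5,7$. Whenever \eqref{eq.mult} holds, the monoid of a minuscule module is normal and Cohen--Macaulay and every tensor product of minuscule modules has the double centraliser property. So do the tensor powers of the modules of dimension $7$, $26$ and $248$ for $G_2$, $F_4$ and $E_8$. The condition on $p$ does not depend on the number of tensor factors, so these modules are in general far from semisimple. For $p\nmid|W|$ we also prove a general form of the other half of the duality: the centraliser algebra of a tensor product of minuscule modules is generated by operators on at most $D$ factors, where $D$ depends only on the root system.

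In characteristic $0$ one proves \eqref{eq.mult} by finding highest weight vectors in the product. In characteristic $p$ these do not generate, and we work with tilting modules instead. We use two earlier ideas: the characterisation of faithful tilting modules by Hu and Xiao \cite{HuXi}, and the description of ``low triples'' of weights in \cite{ChMa}. Short proofs of both are included.

Section~\ref{s.prelim} contains what we need about tilting modules and enveloping algebras. In Section~\ref{s.reduction} we show that \eqref{eq.mult} is equivalent to the surjectivity of finitely many homomorphisms, one for each minuscule weight of a connected subdiagram of the Dynkin diagram, and we settle the case $p\nmid|W|$. In Section~\ref{s.monoids} we examine these homomorphisms for the smaller primes, prove the main theorem and apply it to monoids. Section~\ref{s.doublecentraliser} treats the centraliser algebra and the double centraliser theorem.

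\section{Preliminaries}\label{s.prelim}
Let $G$ be a connected reductive group over $k$. We fix a maximal torus with character group $X$, root system $\Phi$ and Weyl group $W$, and simple roots $\alpha_i$, $i\in I$, numbered as in Bourbaki. We write $X^+$ for the set of dominant weights, $\le$ for the usual partial order on $X$, and $U$ for the unipotent subgroup given by the positive roots. The induced module, the Weyl module, the simple module and the indecomposable tilting module attached to $\lambda\in X^+$ are $\nabla(\lambda)$, $\Delta(\lambda)$, $L(\lambda)$ and $T(\lambda)$. We say that a module $M$ {\it has highest weight} $\lambda$ if its weights are $\le\lambda$ and $\dim M_\lambda=1$, and that $M$ {\it generates} $M'$ if $M'$ is a quotient of a direct sum of copies of $M$.

A set $\pi\subseteq X^+$ is {\it saturated} if it contains all dominant weights below any of its elements. Then $O_\pi(M)$ denotes the largest submodule of $M$ whose dominant weights lie in $\pi$. We put $A_\pi=O_\pi(k[G])$, for the right regular action, and $T_\pi=\bigoplus_{\lambda\in\pi}T(\lambda)$. If $\pi$ has a largest element $\lambda$, we write $A_{\le\lambda}$ and $T_{\le\lambda}$. The span of the matrix coefficients of a finite dimensional module $M$ is denoted by $\cf(M)\subseteq k[G]$. It is dual to the {\it enveloping algebra} of $G$ in $\End_k(M)$, that is, the span of the image of $G$. Note that $\cf(M\ot M')=\cf(M)\cf(M')$.

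We will use the following standard facts. See \cite[II.2, II.4, II.A, II.E]{Jan}, and also \cite{Don1} and \cite{Rin} for (P4) and \cite[Prop.~1.5]{Don2} for (P5).
\begin{enumerate}[(P1)]
\item Modules with a good filtration and modules with a Weyl filtration are both closed under tensor products. If $M$ has a good filtration, then $\Ext^1_G(M',M)=0$ for all $M'$ with a Weyl filtration, and the multiplicity of $\nabla(\nu)$ in $M$ is the dimension of $\Hom_G(\Delta(\nu),M)=M^U_\nu$. In particular, $M\mapsto M^U$ is exact on modules with a good filtration.
\item If $M$ has a good filtration, then so have $O_\pi(M)$ and $M/O_\pi(M)$, and for $\nu$ maximal in $\pi$ we have
\begin{equation}\label{eq.layer}
O_\pi(M)/O_{\pi\sm\{\nu\}}(M)\cong\nabla(\nu)\ot M^U_\nu\,.
\end{equation}
If moreover $M$ has highest weight $\lambda$, then $\Hom_G(M,\nabla(\lambda))$ is spanned by a surjection whose kernel has a good filtration. A tilting module with highest weight $\lambda$ has $T(\lambda)$ as a direct summand.
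\item The contravariant duality $M\mapsto M^\circ$ commutes with tensor products, interchanges $\Delta(\lambda)$ and $\nabla(\lambda)$, and fixes $T(\lambda)$.
\item For finite saturated $\pi$ the {\it generalised Schur algebra} $S_\pi=A_\pi^*$ maps isomorphically onto $\End_E(T_\pi)$, where $E=\End_G(T_\pi)$. In particular $A_\pi=\cf(T_\pi)$.
\item Let $J\subseteq I$, with Levi subgroup $L_J$ and root system $\Phi_J$. For a module $M$ with weights $\le\lambda$, let $M_J$ be the sum of the weight spaces with weights in $\lambda+\mb Z\Phi_J$. This gives an exact functor to $L_J$-modules which is compatible with tensor products. It sends $\nabla(\nu)$ and $T(\nu)$ to the corresponding $L_J$-modules if $\nu\in\lambda+\mb Z\Phi_J$, and to $0$ otherwise.
\end{enumerate}

Let $V$ be a tilting module. The set $\pi(V)$ of its dominant weights is saturated. We call $V$ {\it full} if $T(\lambda)$ is a summand of $V$ for every $\lambda\in\pi(V)$, and we call $V$ {\it saturated} if $\cf(V)=A_{\pi(V)}$. The latter means that the enveloping algebra of $G$ in $\End_k(V)$ is $S_{\pi(V)}$. A full tilting module is saturated by (P4), and a direct sum of minuscule modules is full.

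\begin{prop}[cf.\ \cite{HuXi}]\label{prop.faithful}
Let $V$ be a tilting module and $\pi=\pi(V)$.
\begin{enumerate}[{\rm(i)}]
\item $V$ is saturated if and only if it generates $\nabla(\nu)$ for all $\nu\in\pi$.
\item If $V$ is saturated, then the centraliser of $\End_G(V)$ in $\End_k(V)$ is the enveloping algebra of $G$.
\end{enumerate}
\end{prop}

\begin{proof}
(i).\ If $V$ generates these $\nabla(\nu)$, then by (P1) it generates every module which has a finite filtration with such sections. So it generates $T_\pi$, and $A_\pi=\cf(T_\pi)\subseteq\cf(V)$.

Conversely, let $V$ be saturated. Let $T'\subseteq T_\pi$ be the sum of the images of all homomorphisms $V\to T_\pi$. It suffices to show that $T'=T_\pi$. If not, the $E$-module $T_\pi/T'$ has a simple quotient $Z$, where $E=\End_G(T_\pi)$. A simple $E$-module is determined by the one projection $T_\pi\to T(\lambda)$ which does not annihilate it. The isomorphisms $T(\lambda)\cong T(\lambda)^\circ$ give a nondegenerate form on $T_\pi$, and taking adjoints is an anti-automorphism of $E$ which fixes these projections. Hence the orthogonal complement of the kernel of $T_\pi\to Z$ is an $E$-submodule isomorphic to $Z$. By (P4) the composite $T_\pi\to Z\to T_\pi$ is the action of a nonzero element of $S_\pi$. This element annihilates $T'$, which contains a copy of each indecomposable summand of $V$. So it annihilates $V$, a contradiction.\\
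(ii).\ By the proof of (i) and by (P3), there are a surjection $q:V^n\to T_\pi$ and an injection $\iota:T_\pi\to V^n$ for some $n$. Let $s\in\End_k(V)$ centralise $\End_G(V)$. Acting diagonally, $s$ commutes with all homomorphisms between direct sums of copies of $V$. Since it commutes with $\iota q$, it induces an operator $\bar s$ on $T_\pi$ with $qs=\bar sq$ and $s\iota=\iota\bar s$. For $e\in E$ we get $\iota\bar seq=s\iota eq=\iota eqs=\iota e\bar sq$. So $\bar s$ centralises $E$ and is the action of some $x\in S_\pi$. For every homomorphism $g:T_\pi\to V$ we now have $sgq=gqs=xgq$. As $T_\pi$ generates $V$, it follows that $s$ is the action of $x$.
\end{proof}

\section{Reduction to pairs of fundamental weights}\label{s.reduction}
In this section $G$ is semisimple and simply connected, unless stated otherwise. We denote the fundamental weights by $\omega_i$ and the longest element of the Weyl group $W_J$ of $\Phi_J$ by $w_J$. We call $\Phi$ {\it multiplicative} (in characteristic $p$) if \eqref{eq.mult} holds for $G$. By Proposition~\ref{prop.faithful}(i) this is equivalent to the following condition:
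\begin{equation}\label{eq.gen}
T_{\le\lambda}\ot T_{\le\mu}\text{ generates }\nabla(\nu)\text{ for all $\lambda,\mu,\nu\in X^+$ with }\nu\le\lambda+\mu.
\end{equation}

\begin{lem}[cf.\ \cite{ChMa}]\label{lem.low}
Let $\lambda,\mu,\nu\in X^+$ with $\nu\le\lambda+\mu$. Then there are dominant weights $\lambda'\le\lambda$ and $\mu'\le\mu$ and a subset $J$ of $I$ such that $\nu=\lambda'+w_J\mu'$, $\nu$ is orthogonal to $\Phi_J$, and $\lambda'$ restricts to a minuscule fundamental weight on each connected component of $J$.
\end{lem}

\begin{proof}
We can write $\nu=\xi+\eta$ with $\xi$ a weight of $\nabla(\lambda)$ and $\eta$ a weight of $\nabla(\mu)$, because $\nu$ is a weight of $\nabla(\lambda+\mu)$. Call such a pair minimal if $|\xi|^2+|\eta|^2$ is as small as possible, for a fixed $W$-invariant inner product. Let $(\xi,\eta)$ be minimal and let $\alpha$ be a positive root with $s=-\la\eta,\alpha^\vee\ra>0$. Then $t=\la\xi,\alpha^\vee\ra\ge s$, since $\nu$ is dominant. So $(\xi-\alpha,\eta+\alpha)$ is another pair, and passing to it changes $|\xi|^2+|\eta|^2$ by $(2-s-t)|\alpha|^2$. We conclude that
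\begin{equation}\label{eq.step}
s=t=1,\quad\la\nu,\alpha^\vee\ra=0,\quad\text{and $(s_\alpha\xi,s_\alpha\eta)$ is a minimal pair.}
\end{equation}
The same holds with $\xi$ and $\eta$ interchanged, so there is a minimal pair $(\lambda',\eta)$ with $\lambda'$ dominant. Starting from this pair, apply \eqref{eq.step} to simple roots until the second weight has become a dominant weight $\mu'$, and let $J$ index the simple roots used. Then $\nu$ is orthogonal to $\Phi_J$. So $\eta$ agrees with $-\lambda'$ on $\Phi_J^\vee$, and therefore $\eta=w_J\mu'$. By \eqref{eq.step} we have $\la\lambda',\alpha^\vee\ra\le1$ for all positive $\alpha\in\Phi_J$. Finally, $\eta$, and hence $\lambda'$, is nonzero on each component of $J$, for otherwise no root of that component would have been used.
\end{proof}

A {\it minuscule pair} is a pair $(J,a)$, where $J\subseteq I$ is connected, $a\in J$, and $\omega_a$ restricts to a minuscule weight of $\Phi_J$. We then define $b\in J$ by $\alpha_b=-w_J\alpha_a$ and put
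$$\nu_{J,a}=\omega_a+w_J\omega_b\qquad\text{and}\qquad n_{J,a}=|W_J\,\omega_a|.$$
The weight $\nu_{J,a}$ is orthogonal to $\Phi_J$ and is obtained from $\omega_a+\omega_b$ by subtracting positive roots of $\Phi_J$, so it is dominant. The number $n_{J,a}$ divides $|W|$. Its values are as follows.
\begin{equation}\label{eq.table}
\begin{array}{c|cccccc}
J&A_{n-1}&B_n&C_n&D_n&E_6&E_7\\\hline
n_{J,a}&\binom nt&2^n&2n&2n\text{ or }2^{n-1}&27&56
\end{array}
\end{equation}

\begin{lem}\label{lem.pair}
Let $(J,a)$ be a minuscule pair, put $\nu=\nu_{J,a}$, and let $Y$ and $Y'$ be tilting modules with highest weights $\omega_a$ and $\omega_b$.
\begin{enumerate}[{\rm(i)}]
\item Up to a scalar there is exactly one nonzero homomorphism $\varphi_{J,a}:Y\ot Y'\to\nabla(\nu)$. Its image does not depend on $Y$ and $Y'$.
\item $T(\nu)$ is a summand of $Y\ot Y'$ if and only if $p\nmid n_{J,a}$. In that case $\varphi_{J,a}$ is surjective.
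\end{enumerate}
\end{lem}

\begin{proof}
By (P5), $Z=Y_J$ is a minuscule $L_J$-module of dimension $n_{J,a}$, and $(Y\ot Y')_J\cong Z\ot Z^*\ot k_\nu$. So $\nabla(\nu)$ has multiplicity $\dim\End_{L_J}(Z)=1$ in $Y\ot Y'$. By (P1) and (P3) this gives the first assertion of (i). It also applies to the summand $T(\omega_a)\ot T(\omega_b)$ of $Y\ot Y'$, so $\varphi_{J,a}$ vanishes on a complement of that summand, and the second assertion follows. Again by (P5), $T(\nu)$ is a summand of $Y\ot Y'$ if and only if the trivial module is a summand of $Z\ot Z^*$. This happens precisely when $\id_Z$ has nonzero trace.
\end{proof}

\begin{thm}\label{thm.criterion}\
\begin{enumerate}[{\rm(i)}]
\item $\Phi$ is multiplicative if and only if $\varphi_{J,a}$ is surjective for every minuscule pair $(J,a)$.
\item The modules $T_{\le\lambda}\ot T_{\le\mu}$, $\lambda,\mu\in X^+$, are all full if and only if no subset of $I$ is of type $A_{p-1}$. This holds if $p\nmid|W|$, and it implies that $\Phi$ is multiplicative.
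\end{enumerate}
\end{thm}

\begin{proof}
(i).\ Assume that all $\varphi_{J,a}$ are surjective. Let $\nu\le\lambda+\mu$ and take $\lambda',\mu',J$ as in Lemma~\ref{lem.low}. The components of $J$ give minuscule pairs $(J_i,a_i)$, and we have $\lambda'=\lambda''+\sum_i\omega_{a_i}$ and $\mu'=\mu''+\sum_i\omega_{b_i}$ with $\lambda''$ and $\mu''$ dominant and orthogonal to $\Phi_J$. Hence $\nu=\lambda''+\mu''+\sum_i\nu_{J_i,a_i}$. The tilting modules
$$Y=T(\lambda'')\ot\bigotimes_iT(\omega_{a_i})\qquad\text{and}\qquad Y'=T(\mu'')\ot\bigotimes_iT(\omega_{b_i})$$
are direct sums of summands of $T_{\le\lambda}$ and $T_{\le\mu}$ respectively. By assumption and by (P2) there are surjections
$$Y\ot Y'\to\nabla(\lambda'')\ot\nabla(\mu'')\ot\bigotimes_i\nabla(\nu_{J_i,a_i})\to\nabla(\nu).$$
This proves \eqref{eq.gen}.

Conversely, assume \eqref{eq.gen} and let $\nu=\nu_{J,a}$. Suppose a summand $T(\lambda')\ot T(\mu')$ of $T_{\le\omega_a}\ot T_{\le\omega_b}$ has a nonzero homomorphism to $\nabla(\nu)$. Then $\nu\le\lambda'+\mu'$, so $\omega_a-\lambda'$ and $\omega_b-\mu'$ are sums of positive roots of $\Phi_J$. Since $\omega_a$ and $\omega_b$ are minuscule for $\Phi_J$, we get $\lambda'=\omega_a$ and $\mu'=\omega_b$. So $T(\omega_a)\ot T(\omega_b)$ generates $\nabla(\nu)$, and $\varphi_{J,a}$ is surjective by Lemma~\ref{lem.pair}(i).\\
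(ii).\ By \eqref{eq.table}, $p$ divides some $n_{J,a}$ if and only if $I$ has a subset of type $A_{p-1}$. So the condition is necessary by Lemma~\ref{lem.pair}(ii). If it holds, then the above module $Y\ot Y'$ has the summand $T(\lambda'')\ot T(\mu'')\ot\bigotimes_iT(\nu_{J_i,a_i})$, which has the summand $T(\nu)$.
\end{proof}

\begin{cornn}\
\begin{enumerate}[{\rm(i)}]
\item If $\Phi$ is multiplicative, then so is $\Phi_K$ for every $K\subseteq I$. If the irreducible components of $\Phi$ are multiplicative, then so is $\Phi$.
\item Let $G$ be any connected reductive group. If its root system is multiplicative, then tensor products of saturated tilting modules are saturated. If no subset of $I$ is of type $A_{p-1}$, then tensor products of full tilting modules are full.
\end{enumerate}
\end{cornn}

\begin{proof}
(i).\ For $J\subseteq K$ the functor $M\mapsto M_K$ turns a surjective $\varphi_{J,a}$ into a surjective $\varphi_{J,a}$ for $\Phi_K$. The second assertion is clear.\\
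(ii).\ The cases $T_{\le\lambda}\ot T_{\le\mu}$ can be checked on the simply connected cover of the derived group, since the connected centre acts by one character on all modules with weights $\le\lambda+\mu$. The general case follows by summing over $\lambda$ and $\mu$, because $A_\pi=\sum_{\lambda\in\pi}A_{\le\lambda}$.
\end{proof}

\section{A multiplication theorem for reductive monoids}\label{s.monoids}
We now turn to the minuscule pairs with $p\mid n_{J,a}$. In the next three lemmas the classical groups are simply connected of rank $l$, and $p$ is odd for types $B$, $C$ and $D$ unless stated otherwise. Let $V$ be the natural module, $N=\dim V$, $\Lambda^i=\bigwedge^iV$ and $\varpi_i=\ve_1+\cdots+\ve_i$. The $\Lambda^i$ are tilting modules, see \cite{AR}. We have $\omega_i=\varpi_i$ unless $\omega_i$ is a spin or half-spin weight, and then $\Lambda^i$ has highest weight $\omega_i$. For $i\le l$ there is a surjection $\Lambda^i\to\nabla(\varpi_i)$. In type $D$ we put $S^+=\nabla(\omega_l)$ and $S^-=\nabla(\omega_{l-1})$. The character of $\nabla(\lambda)$ is denoted by $\chi(\lambda)$.

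\begin{lem}\label{lem.columns}
Let $0\le c<d\le N$ and let $\nabla_{c,d}$ be the induced $\GL(V)$-module whose shape has two columns, of lengths $d$ and $c$. Assume that $d=N$, or that $p$ divides none of the numbers $1,\ldots,c$ and $d-c+2,\ldots,d+1$. Then $\nabla_{c,d}$ is a quotient of $\Lambda^{c+t}\ot\Lambda^{d-t}$ for $0\le t\le d-c$.
\end{lem}

\begin{proof}
By Pieri's rule there is a nonzero homomorphism from this tilting $\GL(V)$-module to $\nabla_{c,d}$, so it is enough to see that $\nabla_{c,d}$ is simple. For $d=N$ this is clear. Otherwise we use Carter's criterion \cite[Thm.~5.39]{Mat}: an induced module is simple if in each row of its shape all hook lengths have the same $p$-adic valuation. Here only the rows $i\le c$ have two boxes, and their hook lengths are $d-i+2$ and $c-i+1$.
\end{proof}

\begin{lem}\label{lem.positive}
A classical root system of rank $l\le2p-2$ is multiplicative.
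\end{lem}

\begin{proof}
By Theorem~\ref{thm.criterion} and Lemma~\ref{lem.pair} we have to show that $\varphi_{J,a}$ is surjective when $p\mid n_{J,a}$. Put $\nu=\nu_{J,a}$. Up to a diagram automorphism and interchanging $a$ and $b$, table \eqref{eq.table} and the bound $l<2p$ leave three cases.

{\it Case 1: $J=\{c+1,\ldots,d-1\}$ is of type $A$, $d-c\ge p$, $\omega_a=\varpi_{c+t}$ and $\omega_b=\varpi_{d-t}$.} Here $\nu=\varpi_c+\varpi_d$. Either we are in type $A$ and $d=N$, or $d\le l\le2p-2$. In the latter case $c\le p-2$, and the numbers $d-c+2,\ldots,d+1$ lie strictly between $p$ and $2p$. So Lemma~\ref{lem.columns} applies. Restricting sections from the flag variety of $\GL(V)$ to that of $G$ gives a map $\nabla_{c,d}\to\nabla(\nu)$. It is surjective, because the surjection $\Lambda^c\ot\Lambda^d\to\nabla(\varpi_c)\ot\nabla(\varpi_d)\to\nabla(\nu)$ factors through it. So $\Lambda^{c+t}\ot\Lambda^{d-t}$ maps onto $\nabla(\nu)$.

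{\it Case 2: $J=\{c+1,\ldots,l\}$ is of type $C_p$ or $D_p$, and $a=b=c+1$.} This includes $D_3\subseteq D_l$. Here $\nu=2\varpi_c$, $N=2p+2c$ and $c\le p-2$. Put $d=N-c$. The numbers $d-c+2,\ldots,d+1$ lie strictly between $2p$ and $3p$, so $\nabla_{c,d}$ is a quotient of $\Lambda^{c+1}\ot\Lambda^{d-1}$. As $G$-modules, $\Lambda^d\cong\Lambda^c$ and $\Lambda^{d-1}\cong\Lambda^{c+1}$. So $\nabla_{c,d}$ maps onto $\nabla(2\varpi_c)$ as in Case~1, and we are done.

{\it Case 3: $G$ is of type $D$, $J=\{c+1,\ldots,l-1\}$, $l-c=p$, $a=c+1$ and $b=l-1$.} Here $\nu=\varpi_c+\omega_l$ and $c\le p-2$. A dominant weight $\eta<\nu$ is $\varpi_{c-j}+\omega_l$ or $\varpi_{c-j}+\omega_{l-1}$ with $1\le j\le c$. With $\rho$ the half sum of the positive roots and the $\ve_i$ orthonormal, we have
$$|\nu+\rho|^2-|\eta+\rho|^2=(p+j+\tfrac12)^2-(p+\tfrac12)^2=j(2p+j+1).$$
This is prime to $p$, so $\eta$ is not linked to $\nu$. By the linkage principle $\nabla(\nu)$ is simple, and the nonzero map $\varphi_{J,a}$ is surjective.
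\end{proof}

\begin{lem}\label{lem.negative}
The following root systems are not multiplicative.
\begin{enumerate}[{\rm(i)}]
\item $A_{2p-1}$ for all $p$, and $B_{2p-1}$ and $C_{2p-1}$ for odd $p$.
\item $D_{2p-1}$ for odd $p$.
\item $B_2$ and $G_2$ for $p=2$.
\end{enumerate}
\end{lem}

\begin{proof}
(i).\ Let $l=2p-1$, $J=\{2,\ldots,l-1\}$ and $a=b=p$. Then $\nu=\nu_{J,a}=\varpi_1+\varpi_l$. Let $(e_i)$ be the standard basis of weight vectors of $V$. Consider the maps
$$\Lambda^p\ot\Lambda^p\xrightarrow{\ \theta\ }V\ot\Lambda^l\xrightarrow{\ q\ }\nabla(\nu)\qquad\text{and}\qquad m:V\ot\Lambda^l\to\Lambda^{l+1}.$$
Here $\theta$ is the comultiplication $\Lambda^p\to V\ot\Lambda^{p-1}$ on the first factor followed by multiplication of the last two factors, $q$ is the natural surjection, and $m$ is the multiplication. The map $\theta$ sends $(e_1\wedge\cdots\wedge e_p)\ot(e_1\wedge e_{p+1}\wedge\cdots\wedge e_l)$ to $\pm e_1\ot(e_1\wedge\cdots\wedge e_l)$. So $q\theta\ne0$, and we may take $\varphi_{J,a}=q\theta$. Moreover $m\theta$ is $p$ times the multiplication, hence zero. If $\varphi_{J,a}$ were surjective, we would have $V\ot\Lambda^l=\im\theta+\ker q$ and so $m(\ker q)=\Lambda^{l+1}$. We show that this is not so.

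Let $\delta:\Lambda^{l+1}\to V\ot\Lambda^l$ be the comultiplication. Then $m\delta=(l+1)\id=0$. In types $B$ and $C$ define $\gamma:\Lambda^{l-1}\to V\ot\Lambda^l$ by $\gamma(x)=\sum_ie_i^*\ot(e_i\wedge x)$, where $(e_i^*)$ is the dual basis with respect to the invariant form. The images of $\delta$ and $\gamma$ lie in $\ker q$, since they do not have the weight $\nu$.

In type $A$ we have $\ker q=\im\delta$ by Pieri's rule, so $m(\ker q)=0$. In type $B$ we have $\ch(V\ot\Lambda^l)=\chi(\nu)+\ch\Lambda^{l+1}+\ch\Lambda^{l-1}$, and $\Lambda^{l+1}$ and $\Lambda^{l-1}$ are nonisomorphic simple modules. So $\ker q=\im\delta\oplus\im\gamma$. As the form is symmetric, $m\gamma=0$, and again $m(\ker q)=0$.

In type $C$ let $z\in\Lambda^2$ correspond to the form. The kernel of $\Lambda^l\to\nabla(\varpi_l)$ is $\sum_{t\ge1}z_t\wedge\Lambda^{l-2t}$, where $z_t$ is the $t^{\rm th}$ divided power of $z$, see \cite[Prop.~2.1]{T}. Only $t<p$ occurs, so this kernel is $z\wedge\Lambda^{l-2}$. The kernel of $V\ot\nabla(\varpi_l)\to\nabla(\nu)$ is $\nabla(\varpi_{l-1})$, since it has a good filtration and character $\chi(\varpi_{l-1})$. The map from $\Lambda^{l-1}$ to this kernel induced by $\gamma$ is nonzero on $e_1\wedge\cdots\wedge e_{l-1}$, so it is surjective by (P2). Hence $\ker q=V\ot(z\wedge\Lambda^{l-2})+\im\gamma$ and $m(\ker q)\subseteq z\wedge\Lambda^{l-1}$. Now write $z=y_1+\cdots+y_l$, with one decomposable term for each hyperbolic plane. The zero weight space of $\Lambda^{2t}$ has as a basis the products of $t$ distinct $y_i$. Multiplication by $z$ sends a product of $p-1$ of them to a sum of $l-(p-1)=p$ basis vectors. So the sum of the coordinates vanishes on the zero weight space of $z\wedge\Lambda^{l-1}$, and $z\wedge\Lambda^{l-1}\ne\Lambda^{l+1}$.\\
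(ii).\ Let $l=2p-1$, $J=\{p,\ldots,l-1\}$, $a=p$ and $b=l-1$. Then $\nu=\varpi_{p-1}+\omega_l$ and $N=4p-2$. Take an orthonormal basis $v_1,\ldots,v_N$ of $V$, acting on $S=S^+\oplus S^-$ by Clifford multiplication with $v_j^2=1$. For $A\subseteq\{1,\ldots,N\}$ let $v_A$ be the ordered product of the $v_j$, $j\in A$, in the exterior or in the Clifford algebra. Put $[A,s]=v_A\ot v_A^{-1}s$ for $s\in S^+$. The $[A,s]$ with $|A|=i$ span $M_i=\Lambda^i\ot S^\pm$, with sign $(-1)^i$, and they identify $M_i$ with a direct sum of copies of $S^+$ indexed by the $i$-element subsets. Define
$$\partial[A,s]=\sum_{j\in A}[A\sm\{j\},s],\qquad u[A,s]=\sum_{j\notin A}[A\cup\{j\},s],\qquad\sigma[A,s]=s.$$
These maps are equivariant. Indeed, $\sigma$ is Clifford multiplication, $u(x\ot s)=\sum_j(x\wedge v_j)\ot v_js$, and $\partial$ is given by the same formula with contraction on the right in place of multiplication.

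We use Wilson's theorem \cite{Wil}: for $2i\le N+1$ the rank over $k$ of the inclusion matrix of the $(i-1)$-element subsets in the $i$-element subsets of an $N$-element set is $\sum_j\big(\binom Nj-\binom N{j-1}\big)$, summed over $0\le j<i$ with $p\nmid i-j$. It shows that $u:M_{p-2}\to M_{p-1}$ is injective and that $\partial(M_p)$ has codimension $\dim S^+$ in $M_{p-1}$. Since $\sigma\partial=p\,\sigma=0$ on $M_p$, the space $\partial(M_p)$ is the kernel of $\sigma$ on $M_{p-1}$. From $\ch M_{p-1}=\chi(\nu)+\ch M_{p-2}$ and (P2) we get $\nabla(\nu)=M_{p-1}/u(M_{p-2})$. On $M_{p-2}$ we have $\sigma u=(N-p+2)\sigma=3p\,\sigma=0$. So $\sigma$ induces a surjection $\nabla(\nu)\to S^+$, and its kernel, which is nonzero, is the image of $M_p=\Lambda^p\ot S^-$ in $\nabla(\nu)$. Therefore $\partial$ induces $\varphi_{J,a}$, and this map is not surjective.\\
(iii).\ Let $J=\{a\}$ with $\alpha=\alpha_a$ long, and put $\omega=\omega_a$, so that $\nu=2\omega-\alpha$. The Frobenius twist $L(2\omega)$ of $L(\omega)$ does not have the weight $\nu$. So $\nabla(2\omega)/L(2\omega)$ has highest weight $\nu$ and has a nonzero homomorphism to $\nabla(\nu)$. It is also a quotient of $T(\omega)\ot T(\omega)$, and therefore $\varphi_{J,a}$ factors through it. In type $G_2$ both $\nabla(2\omega)$ and $\nabla(\nu)$ have dimension $77$, so $\varphi_{J,a}$ is not surjective.

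In type $B_2$ the module $\nabla(\nu)$ is the symmetric square of the $4$-dimensional module. It has a trivial quotient, since the symplectic form is symmetric. So it suffices to show that $\nabla(2\omega)$ has none. The $5$-dimensional module $\Delta(\omega)$ carries an invariant quadratic form $Q$. Its radical is spanned by a fixed vector $v$ with $Q(v)\ne0$, and $\nabla(2\omega)$ is the space of quadratic forms on $\Delta(\omega)$ modulo $kQ$. Every homomorphism $\Delta(\omega)^*\to\Delta(\omega)$ factors through $kv$, so $v\ot v$ spans the invariants of $\Delta(\omega)\ot\Delta(\omega)$. Hence an invariant functional on the quadratic forms is a multiple of the evaluation at $v$, which does not vanish on $Q$.
\end{proof}

\begin{thm}\label{thm.main}
Let $G$ be simple and simply connected of rank $l$.
\begin{enumerate}[{\rm(i)}]
\item For $p=2$, \eqref{eq.mult} holds if and only if $G$ is of type $A_1$ or $A_2$.
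\item For $p$ odd and $G$ of type $A$, $B$, $C$ or $D$, \eqref{eq.mult} holds if and only if $l\le2p-2$.
\item The identity \eqref{eq.mult} holds for $G_2$ if $p\ge3$, for $F_4$ if $p\ge5$, for $E_6$ if $p\ge7$, and for $E_7$ and $E_8$ if $p\ge11$. It fails for $E_6$, $E_7$ and $E_8$ if $p=3$.
\end{enumerate}
\end{thm}

\begin{proof}
The positive assertions follow from Lemma~\ref{lem.positive} and Theorem~\ref{thm.criterion}(ii). For the negative ones we combine Lemma~\ref{lem.negative} with part (i) of the corollary to Theorem~\ref{thm.criterion}. A connected Dynkin diagram other than $A_1$ and $A_2$ contains $A_3$, $B_2$ or $G_2$. For odd $p$, a classical diagram of rank $\ge2p-1$ contains the diagram of rank $2p-1$ of the same series. The diagrams of type $E$ contain $A_5$.
\end{proof}

Let $\mathbf X$ be the wonderful compactification of the adjoint group of $G$. Its globally generated line bundles $\mathcal L_\lambda$ can be indexed by $X^+$ in such a way that pulling back to $G$ identifies $H^0(\mathbf X,\mathcal L_\lambda)$ with $A_{\le\lambda}$, compatibly with products, see \cite[Sect.~6.1]{BriKu}. So we obtain the following.

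\begin{cornn}
Theorem~\ref{thm.main} remains true if \eqref{eq.mult} is replaced by the statement that
$$H^0(\mathbf X,\mathcal L)\ot H^0(\mathbf X,\mathcal L')\to H^0(\mathbf X,\mathcal L\ot\mathcal L')$$
is surjective for all globally generated line bundles $\mathcal L$ and $\mathcal L'$.
\end{cornn}

From now on $G$ is again an arbitrary connected reductive group.

\begin{thm}\label{thm.monoid}
Let $G\subseteq\GL(V)$ be a closed subgroup whose root system is multiplicative, and assume that $V$ is a saturated tilting module, for example a direct sum of minuscule modules. Let $M$ be the closure of $G$ in $\End_k(V)$ and let $\Sigma\subseteq X$ be the monoid generated by the weights of $V$.
\begin{enumerate}[{\rm(i)}]
\item $k[M]=A_\pi$, where $\pi=\Sigma\cap X^+$. In particular $k[M]$ has a good filtration.
\item $M$ is normal if and only if every $\eta\in X$ with a positive multiple in $\Sigma$ lies in $\Sigma$. In that case $M$ is Cohen--Macaulay.
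\item If $G$ contains the scalars and $\pi(V)$ has a largest element, then $M$ is normal.
\end{enumerate}
\end{thm}

\begin{proof}
(i).\ We have $k[M]=\sum_{r\ge0}\cf(V^{\ot r})$, and each $V^{\ot r}$ is saturated by the corollary to Theorem~\ref{thm.criterion}.\\
(ii).\ The integral closure $R$ of $k[M]$ is a submodule of $k[G]$. If $f\in R$ is nonzero of weight $\eta$, then a homogeneous equation of integral dependence for $f$ shows that a positive multiple of $\eta$ is a weight of $k[M]$, so lies in $\Sigma$. If the condition holds, we therefore get $R\subseteq O_\pi(k[G])=k[M]$. Conversely, let $M$ be normal and $n\eta\in\Sigma$ with $n>0$. Since $\Sigma$ is $W$-stable, we may assume that $\eta$ is dominant. For a nonzero $f\in A_{\le\eta}$ of weight $\eta$ we have $f^n\in A_{\le n\eta}\subseteq k[M]$. So $f\in k[M]$ and $\eta\in\Sigma$. A normal reductive monoid is Cohen--Macaulay by \cite{Rit}.\\
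(iii).\ Let $\lambda$ be the largest element. The weights of $V$ generate $X$, so a dominant weight $\eta$ lies in $r\lambda+\mb Z\Phi$, where $r$ is its degree on the scalars. If $n\eta\in\Sigma$, then $r\ge0$ and $n\eta\le nr\lambda$. Hence $\eta\le r\lambda$, and $\eta$ is a weight of $V^{\ot r}$.
\end{proof}

\begin{rems}
1.\ In the six remaining cases Theorem~\ref{thm.criterion} leaves finitely many maps $\varphi_{J,a}$ to be tested. I have not decided whether they are all surjective.\\
2.\ When \eqref{eq.mult} fails it can still hold for particular weights. For instance, by \cite{T} the $\GL(V)$-modules $V^{\ot r}\ot(V^*)^{\ot s}$ are saturated for every $p$. The counterexamples of Lemma~\ref{lem.negative} involve only fundamental weights, and I do not know one in which both line bundles are ample.
\end{rems}

\section{The double centraliser theorem for an arbitrary reductive group}\label{s.doublecentraliser}
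Call an endomorphism of $V_1\ot\cdots\ot V_r$ {\it $D$-local} if it is a $G$-endomorphism of the product of at most $D$ of the factors, in any positions, tensored with the identity on the other factors. The symmetric group, the Brauer algebra and the walled Brauer algebra are all generated by $2$-local endomorphisms. We prove a statement of this kind for every $G$. The induction we use is modelled on the light ladders of Elias \cite{El} and on the cellular bases of Andersen, Stroppel and Tubbenhauer \cite{AST}. Theorem~\ref{thm.criterion}(ii) is what allows us to carry it out inside one fixed tensor product.

\begin{lem}\label{lem.stable}
Let $G$ be semisimple and simply connected and let $Y=T_{\le\omega_j}$. Let $\mu,\mu'\in X^+$ be such that $\la\mu,\alpha_i^\vee\ra\ge6$ whenever $\la\mu',\alpha_i^\vee\ra>0$. Then multiplication by a highest weight vector of $\nabla(\mu')$ is a bijection $(\nabla(\mu)\ot Y)^U\to(\nabla(\mu+\mu')\ot Y)^U$.
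\end{lem}

\begin{proof}
The map is injective, because the ring $\bigoplus_\lambda\nabla(\lambda)$ is a domain. By (P1) the dimensions can be computed in characteristic $0$, using the module $Y_0$ with the same character as $Y$. By \cite[Thm.~2.1]{PRV} the first dimension is that of the space of $y\in Y_0$ with $E_i^{\la\mu,\alpha_i^\vee\ra+1}y=0$ for all $i$, where the $E_i$ are the simple root vectors, and similarly for the second. The two spaces coincide: $\la\omega_j,\alpha^\vee\ra\le6$ for all roots $\alpha$, so $E_i^7=0$ on $Y_0$.
\end{proof}

\begin{prop}\label{prop.local}
There is an integer $D$, depending only on $\Phi$, with the following property. Assume that no subset of $I$ is of type $A_{p-1}$, and let $V_1,\ldots,V_r$ be full tilting modules such that each $\pi(V_s)$ has a largest element $\lambda_s$. Then the algebra $\End_G(V_1\ot\cdots\ot V_r)$ is generated by the $D$-local endomorphisms.
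\end{prop}

\begin{proof}
We may assume that $G$ is semisimple and simply connected, of rank $l\geq1$. We may also assume that each $\lambda_s$ is fundamental and $V_s=T_{\le\lambda_s}$. Indeed, by the corollary to Theorem~\ref{thm.criterion}, $V_s$ has the same indecomposable summands as a tensor product $V_s'$ of modules $T_{\le\omega_i}$. So the identity of each of $V_s$ and $V_s'$ is a sum of maps that factor through the other. Inserting these sums, one turns expressions in $D$-local endomorphisms of $\bigotimes_sV_s'$ into such expressions for all endomorphisms of $\bigotimes_sV_s$.

By Gordan's lemma the commutative monoid $\Gamma=\{(\lambda,\nu)\in X^+\times X^+\mid\nu\le\lambda\}$ is finitely generated, so it is finitely presented. Fix a finite presentation with nonzero generators. The degree $\deg(\lambda,\nu)=\sum_i\la\lambda,\alpha_i^\vee\ra$ is positive on $\Gamma\sm\{0\}$. Let $e$ be the largest degree of a generator, and choose $D\ge6le+1$ such that all defining relations have degree $\le D$.

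For $S\subseteq\{1,\ldots,r\}$ put $V_S=\bigotimes_{s\in S}V_s$ and $\lambda_S=\sum_{s\in S}\lambda_s$, and let $B_S\subseteq\End_G(V_S)$ be the subalgebra generated by the $D$-local endomorphisms. A {\it configuration} $x$ on $S$ is a partition of $S$ into blocks $P$, together with a generator $(\lambda_P,\nu_P)$ of $\Gamma$ for each block. Its {\it weight} is $\sum_P\nu_P$. Every dominant $\nu\le\lambda_S$ is the weight of a configuration, as one sees by writing $(\lambda_S,\nu)$ as a sum of generators. Put $T_x=\bigotimes_PT(\nu_P)$, and let $v_x\in T_x$ be a highest weight vector. Since $V_P$ is full, $T(\nu_P)$ is a summand of $V_P$, and so $T_x$ is a summand of $V_S$.

Call a homomorphism between two of the modules $T_x$ and $V_S$ {\it admissible} if the endomorphism of $V_S$ which it defines lies in $B_S$. This does not depend on the inclusions and projections chosen for the blocks, since these have at most $D$ elements. Linear combinations, composites and tensor products (over disjoint sets) of admissible maps are admissible. So are identity maps, and if $|S|\le D$, then all homomorphisms are admissible.

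{\it Step 1: if $x$ and $y$ are configurations on $S$ of the same weight, then there is an admissible map $T_x\to T_y$ with $v_x\mapsto v_y$.} By (P2), two tilting modules with the same highest weight are related by a homomorphism that is nonzero on the highest weight space. This proves the claim if $y$ arises from $x$ by applying one defining relation of $\Gamma$, for then only blocks with at most $D$ elements in total are changed. By such moves we reach from $x$ a configuration with the same generators as $y$, with multiplicities. It differs from $y$ by a permutation of equal tensor factors, and such permutations lie in $B_S$.

{\it Step 2: if $z$ is a configuration on $S$ of weight $\nu$, then every $v\in(V_S)^U_\nu$ is the image of $v_z$ under an admissible map $T_z\to V_S$.} By Step~1 it suffices to show that $V_S^U$ is spanned by the admissible images of the $v_x$, for all configurations $x$ on $S$. We use induction on $|S|$, the empty set being trivial. Write $S=S'\sqcup\{s\}$. Filtering $V_{S'}$ by submodules $O_\pi(V_{S'})$ and using \eqref{eq.layer} and (P1), we get a filtration of $V_S^U$ with sections $(\nabla(\kappa)\ot V_s)^U\ot(V_{S'})^U_\kappa$. Let $y$ be a configuration on $S'$ of weight $\kappa$. By the induction hypothesis each $w\in(V_{S'})^U_\kappa$ is the image of $v_y$ under an admissible map, and in \eqref{eq.layer} this map induces the natural surjection $T_y\to\nabla(\kappa)\ot w$. So it suffices to show that every weight vector $u\in(\nabla(\kappa)\ot V_s)^U$ lifts to an admissible image of some $v_x$ in $T_y\ot V_s$.

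For each $i\in I$ select six blocks $P$ of $y$ with $\la\nu_P,\alpha_i^\vee\ra>0$, or all such blocks if there are fewer. Let $y'$ consist of the selected blocks and $y''$ of the others. Their weights $\mu$ and $\mu'$ satisfy the hypothesis of Lemma~\ref{lem.stable}. By that lemma and (P1), $u$ is the image of $v_{y''}\ot u'$ for a weight vector $u'\in(T_{y'}\ot V_s)^U$, of weight $\eta$ say. Let $S_0$ be the union of $\{s\}$ and the blocks of $y'$. Then $|S_0|\le6le+1\le D$ and $\eta\le\lambda_{S_0}$. Choose a configuration $x'$ on $S_0$ of weight $\eta$. By (P1), (P2) and (P3), the map $\Delta(\eta)\to T_{y'}\ot V_s$ given by $u'$ extends to a map $g$ on $T_{x'}$ with $g(v_{x'})=u'$. For $x=y''\sqcup x'$, the admissible map $\id\ot g$ sends $v_x$ to $v_{y''}\ot u'$, as required.

{\it Step 3.} Let $S=\{1,\ldots,r\}$ and $V=V_S$. We show by induction on $|\pi|$, for saturated $\pi\subseteq\pi(V)$, that every $f\in\End_G(V)$ with image in $O_\pi(V)$ lies in $B_S$. Let $\nu$ be maximal in $\pi$, let $z$ be a configuration of weight $\nu$ and let $q:T_z\to\nabla(\nu)$ be the natural surjection. For a basis $(w_i)$ of $V^U_\nu$, Step~2 gives admissible maps $g_i:T_z\to V$ with $g_i(v_z)=w_i$. They have image in $O_\pi(V)$ and induce $q\ot w_i$ in \eqref{eq.layer}. The map $f$ induces $\sum_if_i\ot w_i$ for certain $f_i:V\to\nabla(\nu)$. The contravariant duality, applied factor by factor, preserves admissibility. So the dual of Step~2 gives admissible maps $h_i:V\to T_z$ with $f_i=qh_i$. Now $\sum_ig_ih_i\in B_S$, and $f-\sum_ig_ih_i$ has image in $O_{\pi\sm\{\nu\}}(V)$.
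\end{proof}

Both parts of the next theorem apply to arbitrary minuscule modules $V_1,\ldots,V_r$ when $p\nmid|W|$.

\begin{thm}\label{thm.doublecentraliser}
Assume that the root system of $G$ is multiplicative. Let $V_1,\ldots,V_r$ be saturated tilting modules and put $V=V_1\ot\cdots\ot V_r$.
\begin{enumerate}[{\rm(i)}]
\item The enveloping algebra of $G$ in $\End_k(V)$ is the generalised Schur algebra $S_{\pi(V)}$. In particular it is quasihereditary, of dimension $\sum_{\nu\in\pi(V)}(\dim\nabla(\nu))^2$. This algebra and $\End_G(V)$ are each other's centraliser in $\End_k(V)$.
\item Under the hypotheses of Proposition~\ref{prop.local}, the enveloping algebra and the algebra generated by the $D$-local endomorphisms are each other's centraliser.
\end{enumerate}
\end{thm}

\begin{proof}
The module $V$ is saturated by the corollary to Theorem~\ref{thm.criterion}. So (i) follows from Proposition~\ref{prop.faithful}(ii) and the basic properties of $S_\pi$, see \cite[II.A]{Jan}. Then (ii) follows from Proposition~\ref{prop.local}.
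\end{proof}

\begin{cornn}\
\begin{enumerate}[{\rm(i)}]
\item Let $G$ be simply connected of type $G_2$, $F_4$, $E_6$, $E_7$ or $E_8$, let $V$ be the simple module of dimension $7$, $26$, $27$, $56$ or $248$ with fundamental highest weight, and let $p$ be at least $3$, $5$, $7$, $11$ or $11$ respectively. Then the conclusions of Theorem~\ref{thm.doublecentraliser}(i) hold for $V^{\ot r}$, for all $r\ge2$.
\item Let $G\subseteq\GL(V)$ contain the scalars, let $V$ be minuscule and let $p\nmid|W|$. Then the vanishing ideal of the closure $M$ of $G$ in $\End_k(V)$ is generated by the entries of the matrices $A^{\ot d}\phi-\phi A^{\ot d}$, where $A$ is the generic matrix, $d\le D$ and $\phi\in\End_G(V^{\ot d})$.
\end{enumerate}
\end{cornn}

\begin{proof}
(i).\ For $E_6$ and $E_7$ the module $V$ is minuscule. In the other cases $V=\nabla(\lambda)=T(\lambda)$, where $\lambda$ is the highest short root, and $V\oplus k$ is full. By (P1) and (P3), the spaces $\Hom_G(V\ot V,k)$ and $\Hom_G(V\ot V,V)$ have the same dimension as in characteristic $0$, so they are nonzero. Hence $V^{\ot s}$ is a quotient of $V^{\ot r}$ for $0\le s\le r$. So $\cf(V^{\ot r})=\cf((V\oplus k)^{\ot r})=A_{\le r\lambda}$, and $V^{\ot r}$ is saturated.\\
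(ii).\ The piece of degree $r$ of the ideal consists of the functions $A\mapsto\ell(A^{\ot r})$, where $\ell$ is a functional on $\End_k(V^{\ot r})$ that vanishes on the enveloping algebra. By Theorem~\ref{thm.doublecentraliser}(ii) these $\ell$ are spanned by the entries of the commutators with the $D$-local endomorphisms. Up to the order of the factors, the commutator of $A^{\ot r}$ with such an endomorphism is $(A^{\ot d}\phi-\phi A^{\ot d})\ot A^{\ot(r-d)}$.
\end{proof}

\begin{rems}
1.\ We have made no attempt to find the best value of $D$. Its independence of $p$ has the following consequence. Suppose that, for a minuscule module $V$ over $\mb Z$, finitely many integral endomorphisms of tensor powers generate, together with the permutations, all the algebras $\End_G(V^{\ot r})$ in characteristic $0$. Then they do so for all $r$ simultaneously in all but finitely many characteristics. Indeed, $\dim\End_G(V^{\ot r})$ does not depend on $p$, and for $p\nmid|W|$ only the finitely many $r\le D$ have to be considered. For generators in characteristic $0$ in types $E_6$ and $E_7$ see \cite{Wen}.\\
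2.\ Theorem~\ref{thm.doublecentraliser} also holds for the group of rational points of a split reductive group over any infinite field of characteristic $p$, since these points are dense and centralisers commute with field extensions.
\end{rems}

\end{document}
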